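# Additive approximation of spatial data without trimming: asymptotic normality of smooth backfitting at small bandwidths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smooth backfitting estimator of the best additive approximation to a conditional expectation, for a strongly mixing field observed at any $N$ lattice sites. The covariates range over the whole real line, and the backfitting equations are neither trimmed nor regularized. These equations may then have many solutions. We show that all of them obey the same one-dimensional expansion. Under a smoothness condition on single-site conditional densities, asymptotic normality holds at every point for all bandwidths from order $(\log N)^A/N$ to order $N^{-1/5}$. The expansion holds in measure as soon as $Nh\to\infty$. In the plane, any polynomial mixing exponent above 4 suffices. Without the single-site condition, we obtain normality at $h\asymp N^{-1/5}$ for any exponent above 6.

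## 1. Introduction

Lu, Lundervold, Tjøstheim and Yao [15] proposed describing local dependence on a lattice by projecting each value onto additive functions of its neighbours. They estimate the projection by the smooth backfitting method of Mammen, Linton and Nielsen [16]. Their main result, Theorem 2 of [15], gives asymptotic normality for $h=CN^{-1/5}$ under exponential moments, a mixing exponent above 7.5 and sampling on regularly growing regions.

That theorem concerns a modified estimator, restricted to a compact set. By their condition (C5), the probability that the covariate vector lies in this set, given any one or two coordinates, must be constant wherever it is positive. The unmodified estimator of their Section 2 is not covered.

Two restrictions recur in the later theory. The first is a compact estimation domain; see Vogt [19] for time series, Kurisu [14] for random fields and Hiabu *et al.* [10] for independent data. The second is a bandwidth large enough for two-dimensional smoothing. For instance, Chatla [4] assumes $Nh^2/(\log N)^2\to\infty$, and Kim and Choi [13] keep products of two bandwidths well above $1/N$. In contrast, El Machkouri [8] showed that a univariate kernel density estimator on $\mathbb Z^\nu$ is asymptotically normal whenever $h\to0$ and $Nh\to\infty$, provided $\sum_r r^{2\nu-1}\alpha(r)<\infty$.

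We remove both restrictions, at essentially El Machkouri's mixing rate. We know of no earlier result of this kind for smooth backfitting, even with independent data. Jochmans and Weidner [12] treat a related problem for fixed effects on a network, under conditions on its spectral gap. Our empirical equations may have no spectral gap at all.

The proof has two main steps. An inequality for *clipped* components replaces invertibility of the empirical equations and yields an expansion in $L^1$. We then reach a prescribed point by moving nearby data values, one at a time, to a typical location and comparing the least-squares fits.

Section 2 defines the estimator and Section 3 states the results. Examples follow in Section 4 and open points in Section 5. The Appendix contains the proofs.

## 2. Methodology

### 2.1. Least-squares additive approximation

Let $\{V(s):s\in\mathbb Z^\nu\}$ be a strictly stationary vector-valued field, and call its scalar coordinates $V_a(s)$ *entries*. Fix $d\ge2$ and distinct pairs $(a_j,i_j)$, $0\le j\le d$. The *observation* at $s$ consists of
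$$Y(s)=V_{a_0}(s-i_0),\qquad X_j(s)=V_{a_j}(s-i_j),\quad 1\le j\le d.$$
Entries of the form $X_j(s)$ are *covariate entries*. A scalar field with $\nu=2$ gives the setting of [15]. Time series and independent regression data are also included.

Let $m(\mathbf x)=m_0+\sum_jm_j(x_j)$, with $\mathrm Em_j(X_j)=0$, be the least-squares additive approximation to $Y$. The residual $\varepsilon(s)=Y(s)-m\{\mathbf X(s)\}$ satisfies
$$\mathrm E(\varepsilon\mid X_j)=0,\qquad 1\le j\le d.\tag{2.1}$$
We do not assume that $\mathrm E(Y\mid\mathbf X)$ is additive. Write $f_j$ and $f_{jk}$ for the densities of $X_j$ and $(X_j,X_k)$, and put $T_{jk}g(x)=\mathrm E\{g(X_k)\mid X_j=x\}$.

### 2.2. Estimators

The observations are taken on an arbitrary non-random set $\mathcal S$ of $N$ sites. Put
$$n=Nh,\qquad K_h=h^{-1}K(\cdot/h),\qquad \bar g=K_h*g,\qquad \widehat f_j(z)=\frac1N\sum_sK_h\{z-X_j(s)\}.$$
The estimator $\widetilde m=\widetilde m_0+\sum_j\widetilde m_j$ minimizes
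$$\sum_{s\in\mathcal S}\int\{Y(s)-g(\mathbf z)\}^2\prod_jK_h\{z_j-X_j(s)\}\,\mathrm d\mathbf z$$
over additive functions $g$. Its normal equations, which are (2.11) of [15], read
$$\widehat f_j(z)\{\widetilde m_0+\widetilde m_j(z)\}=\frac1N\sum_sK_h\{z-X_j(s)\}\Big[Y(s)-\sum_{k\ne j}(K_h*\widetilde m_k)\{X_k(s)\}\Big].\tag{2.2}$$
The operators linking different components have rank at most $N$. Hence the additive functions form a closed subspace, and a minimizer exists. We let $\widetilde m$ be **any** measurably chosen solution of (2.2), with the equations holding at every $z$.

Additive constants are allocated to the components by requiring
$$\int[\widetilde m_j(z)]_L\,\widehat f_j(z)\,\mathrm dz=0,\qquad [u]_L=\max\{-L,\min(u,L)\},\tag{2.3}$$
where $L\to\infty$. This convention affects neither $\widetilde m(\mathbf x)$ nor the differences $\widetilde m_j(x)-\widetilde m_j(x')$. Example 3 shows why we do not take $L=\infty$.

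## 3. Asymptotic properties

### 3.1. Regularity conditions

Let $\alpha(r)$ be the supremum of the strong mixing coefficients between at most two observations and any set of observations at distance at least $r$ from them. Call a family of random variables *tame* if each of its moments is bounded, uniformly over the family, as $N\to\infty$.

**(A1)** $\alpha(r)\le Cr^{-\nu b}$ for some $b>2$. The kernel $K$ is a symmetric Lipschitz density supported in $[-1,1]$. Also $Nh\to\infty$, $Nh^5=O(1)$, and $L=n^a$ with $0<a\le(b-2)/(8b)$.

**(A2)** For $j\ne k$, the operator $T_{jk}:L^2(f_k)\to L^2(f_j)$ is compact. If $\sum_jg_j(X_j)=0$ almost surely with $g_j\in L^2(f_j)$, then each $g_j$ is constant.

**(A3)** Each $f_j$ is positive and $C^1$ on $\mathbb R$, and each $m_j$ is $C^2$. The variables $Y$, $X_j$ and
$$\sup_{|u|\le1}\big(|m_j|+|m_j'|+|m_j''|+|f_j'/f_j|\big)(X_j+u)$$
have finite moments of all orders.

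**(A4)** For distinct covariate entries $\xi,\xi'$, the conditional density of $\xi$ given $\xi'$ is bounded by a variable $\Lambda(\xi')$, and these variables form a tame family. The densities $f_{jk}$ are continuous. When $a_j=a_k$, so is
$$\sigma_{jk}(x)=\mathrm E\{\varepsilon(i_j)\varepsilon(i_k)\mid V_{a_j}(0)=x\}.$$

**(A5)** Each covariate entry $\xi$ has an absolutely continuous conditional density $\pi$ given all other entries. The score $\psi=(\pi'/\pi)(\xi)$ has finite moments of all orders.

Condition (A2) is the classical assumption of Breiman and Friedman [2]. It holds if $\mathbf X$ has a positive density and $\iint f_{jk}^2/(f_jf_k)<\infty$. Condition (A5) implies (A4), by Lemma 2 below. For a Markov field it can be read off the local specification, but no Markov property is needed.

We work in either of two settings, each with an associated rate $\lambda$.

- **Setting I.** (A1)–(A3) and (A5) hold, and $\lambda=n^{-b/(b+2)}$.
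- **Setting II.** (A1)–(A4) hold, $h\ge N^{-\gamma}$ for some $\gamma<2(b-1)/\{5(b+1)\}$, and $\lambda=N^{-b/(b+1)}/h$.

### 3.2. Stability of backfitting

Let $\widehat f$ be the product-kernel density estimator of $\mathbf X$. An additive function can be small in $L^2(\widehat f)$ while its components are huge. The first theorem confines this behaviour to a set of mass about $\lambda$.

**Theorem 1.** *In either setting there is a random $\widehat\lambda\ge\lambda$, with $\widehat\lambda=O_p(n^\eta\lambda)$ for every $\eta>0$, such that the following holds with probability tending to one. Every additive function can be written as $g=\sum_jg_j$, after reallocating constants, so that for all $T>0$,*
$$\sum_j\int\min(g_j^2,T^2)(\widehat f_j+\bar f_j)\le C\Big(\int g^2\widehat f+\widehat\lambda T^2\Big).\tag{3.1}$$

### 3.3. Asymptotic normality

Put $\mu_2=\int u^2K(u)\,\mathrm du$. Let $(\beta_j)$ be the unique continuous, square-integrable solution of
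$$\beta_j+\sum_{k\ne j}T_{jk}\beta_k=\mu_2\Big(\frac{m_j'f_j'}{f_j}+\frac{m_j''}2-\frac12\sum_{k\ne j}T_{jk}m_k''\Big),\qquad \mathrm E\beta_j(X_j)=-\frac{\mu_2}2\mathrm Em_j''(X_j).\tag{3.2}$$
Define
$$\widehat e_j(x)=\frac1N\sum_sK_h\{x-X_j(s)\}\varepsilon(s),\qquad \mathcal R_j(x)=\widetilde m_j(x)-m_j(x)-h^2\beta_j(x)-\frac{\widehat e_j(x)}{f_j(x)}.$$

**Theorem 2.**

(i) *In Setting I, for every bounded interval $I$ and every $\eta>0$,*
$$\int_IP\{\sqrt{Nh}\,|\mathcal R_j(x)|>\eta\}\,\mathrm dx\to0.$$

(ii) *There is a constant $A=A(b)$ such that, in Setting I with $Nh\ge(\log N)^A$, we have $\sqrt{Nh}\,\mathcal R_j(x)\to0$ in probability for every $x\in\mathbb R$.*

(iii) *The conclusion of* (ii) *also holds in Setting II.*

*In cases* (ii) *and* (iii), *fix $\mathbf x\in\mathbb R^d$. Call $j,k$ tied if $a_j=a_k$ and $x_j=x_k$, and suppose that $N^{-1}|(\mathcal S-i_j)\cap(\mathcal S-i_k)|\to\rho_{jk}$ for tied pairs. Then*
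$$\sqrt{Nh}\,\big\{\widetilde m_j(x_j)-m_j(x_j)-h^2\beta_j(x_j)\big\}_{j=1}^d\xrightarrow{D}N(0,\boldsymbol\Sigma),$$
*where $\Sigma_{jk}=\rho_{jk}\,\sigma_{jk}(x_j)\int K^2/f_j(x_j)$ for tied pairs, including $j=k$, and $\Sigma_{jk}=0$ otherwise.*

***Remark 1.*** In the plane the mixing exponent is $2b$. Part (ii) therefore covers every $h=N^{-\gamma}$ with $1/5\le\gamma<1$, for any exponent above 4. Part (iii) covers $h=CN^{-1/5}$ for any exponent above 6, compared with 7.5 in [15]. The hypotheses are not nested with those of [15]: since nothing is trimmed, (A2)–(A4) concern the whole line.

***Remark 2.*** For a smooth joint density, integration by parts identifies $\beta_j$, up to a constant, with the bias in (3.8)–(3.9) of [15]. The constant in (3.2) arises from centring with $\widehat f_j$.

If the $x_j$ are distinct, $\boldsymbol\Sigma$ is diagonal and no condition on $\mathcal S$ is involved. At tied coordinates, one value of the field enters two kernel sums. The diagonal form stated in [15] can then fail; see Example 1.

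## 4. Examples

***Example 1*** *Auto-normal scheme.* Consider Example 2 of [15], with unit conditional variance and $|\theta_1|+|\theta_2|<1/2$. The field mixes exponentially ([7], Section 2.1), the $m_j$ are linear and the score is Gaussian. Thus Setting I applies.

Fit all eight nearest neighbours on a growing square. The residual $\varepsilon(s)$ is independent of the values at other sites, and $\operatorname{cov}\{\varepsilon(s),\varepsilon(s+(1,0))\}=-\theta_1$. The components for the lags $(0,1)$ and $(1,1)$, evaluated at a common point, therefore have limiting correlation $-\theta_1$.

***Example 2*** *Unilateral model.* Take a stationary causal solution of
$$Y(u,v)=\sin Y(u-1,v)+\cos Y(u,v-1)+e(u,v)$$
with standard normal noise, and use the covariates of Example 1 in [15]. The score is
$$-e(0,0)+e(1,0)\cos Y(0,0)-e(0,1)\sin Y(0,0).$$
The marginal law is a normal mixture with bounded means, so $|f_j'/f_j|(y)\le|y|+2$. The Gaussian bounds on the transition densities also give (A2). Only the mixing rate remains to be assumed.

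***Example 3*** *Singular equations.* Take independent observations, with $X_1,X_2$ independent logistic variables and $Y$ an independent normal variable. Suppose $Nh^2\to0$. Call a covariate value isolated if no other value of that covariate lies within $2h$.

For each covariate, the number of isolated values has mean at least $cNP\{f_j(X_j)\le1/n\}\ge c'/h\gg\sqrt N$. Its variance is $O(N)$, by the Efron–Stein inequality. The two sets of isolated observations are independent and exchangeable, so they intersect with probability tending to one.

For $s$ in the intersection, add any constant to $\widetilde m_1$ within $h$ of $X_1(s)$, and subtract it from $\widetilde m_2$ within $h$ of $X_2(s)$. This gives another solution of (2.2), and $\int\widetilde m_1\widehat f_1$ can be made arbitrary. Uniqueness and ordinary mean centring both fail, while Theorem 2 still applies.

## 5. Discussion

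One would like normality at every prescribed point under $Nh\to\infty$ alone. Theorem 2 falls short of this when $Nh\to\infty$ but $Nh<(\log N)^A$. There we obtain the expansion only in measure. The logarithm comes from an iteration over $\log N$ adjacent windows in Section A.5.

We also do not know whether (A5) can be dropped for all bandwidths. We have not sought the smallest number of moments, nor studied the speed of the backfitting iteration.

# Appendix

### A.1. Preliminaries

By (A1), $h\le Cn^{-1/4}$ and $N\ge cn^{5/4}$. Here $c,C$ are generic positive constants. In Setting I, exponents denoted by $c$ depend only on $b$. Write $A\prec B$ if $A=O_p(n^\eta B)$ for every $\eta>0$. In both settings,
$$n^{-b/(b+1)}\le\lambda,\qquad L\lambda\le Cn^{-1/2-c}.$$
In Setting II we also have $\lambda h^{-3/4}\le n^{-1/2-c}$ and $\lambda/h\le n^{-c}$.

We shall truncate finitely many tame families. By Markov's inequality and a diagonal argument, there is $W=n^{o(1)}$, $W\to\infty$, such that their members exceed $W$ in modulus with probability $O(n^{-q})$ for every $q$. Errors of this order are called *negligible*.

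We use the projection view of kernel smoothing [16, 17]. Let $U_1,\dots,U_d$ be independent of each other and of the field, with density $K$, and put $Z_j=X_j+hU_j$. Let $P_h$ denote expectation over a generic observation and $\mathbf U$, with any random function in the integrand held fixed. Let $\widehat P$ denote averaging over the sample and $\mathbf U$. Under these operators, component functions are evaluated at $Z_j$.

Put $R=Y-m(\mathbf Z)$ and $\delta=\widetilde m-m$. Then $\widehat P\{(R-\delta)g\}=0$ for additive $g$. Define $\varsigma^2(g_k,y)=\operatorname{var}g_k(y+hU_k)$ and $\bar g(s)=\sum_k\bar g_k\{X_k(s)\}$. Then
$$\|g\|^2:=N\widehat Pg^2=\sum_s\Big[\bar g(s)^2+\sum_k\varsigma^2\{g_k,X_k(s)\}\Big].\tag{A.1}$$

Two covariance inequalities are used for variables whose $\sigma$-fields have mixing coefficient $\alpha$. Davydov's inequality [7] gives $|\operatorname{cov}(\xi,\xi')|\le8\alpha^{1-2/q}\|\xi\|_q\|\xi'\|_q$ for $q>2$. For bounded Hilbert-valued variables, Dehling and Philipp [6] give $|\mathrm E\langle\xi,\xi'\rangle-\langle\mathrm E\xi,\mathrm E\xi'\rangle|\le C\alpha\|\xi\|_\infty\|\xi'\|_\infty$. Between a site and its $l$th nearest sampled site, $\alpha\le Cl^{-b}$.

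**Lemma 1.** *Under* (A1)–(A4), *the following hold uniformly for small $h$.*

(a) *$\sum_k\operatorname{var}g_k(Z_k)\le C\operatorname{var}\sum_kg_k(Z_k)$.*

(b) *For $\eta>0$ there is $\mu_0\in(0,1)$ such that, for $j\neq k$, $P(Z_j\in E,Z_k\in E')\le\eta\mu$ whenever $P(Z_j\in E),P(Z_k\in E')\le\mu\le\mu_0$.*

(c) *Fix $q\ge2$. For centred $r_j\in L^q(\bar f_j)$, the system*
$$g_j+\sum_{k\ne j}\mathrm E\{g_k(Z_k)\mid Z_j\}=r_j,\qquad 1\le j\le d,\tag{A.2}$$
*has a unique centred solution, and $\|g\|_q\le C_q\|r\|_q$.*

(d) *Let $(B_j)$ solve* (A.2) *with $r_j=\mathrm E(R\mid Z_j)$ and $P_hB_j=-P_hm_j$. Then $h^{-2}B_j(Z_j)$ is tame, and $h^{-2}B_j\to\beta_j$ locally uniformly.*

**Proof.** Put $(\mathcal Tg)_j=\sum_{k\ne j}T_{jk}g_k$. On centred tuples, $\langle g,(I+\mathcal T)g\rangle=\operatorname{var}\sum g_j(X_j)$. By (A2) and the Fredholm alternative, $I+\mathcal T$ is bounded below. Apply this to $\bar g$ and add $\sum_k\mathrm E\varsigma^2(g_k,X_k)$ to obtain (a).

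By compactness, $T_{jk}$ is the norm limit of its compressions to finite partitions. These have bounded kernels, so
$$\langle\phi,T_{jk}\phi'\rangle\le\tfrac\eta2\|\phi\|_2\|\phi'\|_2+C_\eta\|\phi\|_1\|\phi'\|_1.$$
Taking smoothed indicators gives (b). The compressions are also $L^\infty$ contractions. By interpolation, $\mathcal T$ is compact on $L^q$, so $I+\mathcal T$ is invertible on centred tuples in $L^q$.

Define contractions $Sg=\bar g$ and $(S^*g)_j=\mathrm E\{g_j(X_j)\mid Z_j\}$. System (A.2) is $(I+S^*\mathcal TS)g=r$. Testing on bounded uniformly continuous functions shows that $SS^*\to I$ strongly. Hence $SS^*\mathcal T\to\mathcal T$ in norm. Part (c) follows from
$$\bar g=(I+SS^*\mathcal T)^{-1}\bar r,\qquad g=r-S^*\mathcal T\bar g.\tag{A.3}$$

For (d), the prescribed means are compatible with $P_hR=-\sum P_hm_k$. By (2.1),
$$r_j(z)=\frac{\int K(u)\{m_j(z-hu)-m_j(z)\}f_j(z-hu)\,\mathrm du}{\bar f_j(z)}+\{S^*\mathcal T(m-\bar m)\}_j(z).$$
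Use Taylor's formula, the symmetry of $K$ and $|p-p'|\le(p+p')|\log p-\log p'|$. The first term is then at most $Ch^2$ times the square of the supremum of $1+|m_j'|+|m_j''|+|f_j'/f_j|$ over $[z-h,z+h]$. Also $h^{-2}(m_k-\bar m_k)\to-\mu_2m_k''/2$ in every $L^q(f_k)$. Thus $h^{-2}r_j(Z_j)$ is tame, and $h^{-2}\bar r_j$ converges in $L^2$ to the right side of (3.2).

By (A.3), $h^{-2}B$ is tame and $h^{-2}\bar B\to\beta$ in $L^2$. By (A4) and dominated convergence, $y\mapsto f_{jk}(y,\cdot)/f_k$ is continuous in $L^2(f_k)$. The second identity in (A.3) now gives locally uniform convergence. □

**Lemma 2.** *Assume* (A3) *and* (A5), *and fix $l$. Given all other entries, any $l$ distinct covariate entries have a density $\pi$ with $\mathrm E\|\nabla\pi\|_1\le C$. Its supremum and its $\frac12$-Hölder constant are tame, uniformly in the choice of entries. In particular,* (A4) *holds.*

**Proof.** This is the usual argument from Malliavin calculus. Let $\mathcal G$ be generated by the other entries. For $\phi\in C_c^1(\mathbb R^l)$, one-dimensional integration by parts gives $\mathrm E(\partial_i\phi\mid\mathcal G)=-\mathrm E(\phi\psi_i\mid\mathcal G)$. The gradient of the conditional law is thus a finite measure. So the law has a density, and $\nabla\pi=\boldsymbol\psi\pi$.

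For $q=2l$, the $W^{1,q}$ norm of $\pi^{1/q}$ is at most $C\{1+\mathrm E(|\boldsymbol\psi|^q\mid\mathcal G)\}^{1/q}$. Morrey's inequality gives the stated bounds. Condition (A4) follows by conditional expectation and dominated convergence. □

**Lemma 3.** *Let $\omega$ be a tame function of an observation and $\mathbf U$.*

(a) *We have $\operatorname{var}\widehat P\omega=O(1/N)$ and, uniformly in $z$,*
$$\operatorname{var}\widehat P\{K_h(z-X_j)\omega\}\le Cn^{-1}\big[P_h\{K_h(z-X_j)\omega^2\}+h^c\big].$$
*The same holds with the indicator of an interval in place of $K$.*

(b) *Uniformly in $|\phi|\le1$,*
$$|(\widehat P-P_h)\{\omega\phi(Z_k)\}|\prec\lambda^{1/2}(P_h\phi^2+\lambda)^{1/2}.$$

(c) *In Setting II, for fixed $x$ and $j\ne k$, the bound in* (b) *holds for $\omega=K_h(x-X_j)$ with an extra factor $h^{-1/2}$.*

**Proof.** By (A3), each $f_j$ is bounded. By (A4) and Hölder's inequality, two distinct covariate entries fall in given intervals of length $O(h)$ with probability $O(h^{2-\eta})$. The covariance at the $l$th nearest site is therefore at most $Ch^{-2}\min(h^{2-\eta},l^{-b+\eta})$, with $\eta$ arbitrarily small. Since $b>2$,
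$$\sum_{l\ge1}\min(h^{2-\eta},l^{-b+\eta})\le Ch^{1+c}.\tag{A.4}$$
This proves the second assertion of (a). The first follows directly from Davydov's inequality.

For (b), discard $\{|\omega|>W\}$ and $\{|Z_k|>W\}$ at negligible cost. Let $\xi_s\in L^2[-W,W]$ be the function
$$z\mapsto\mathrm E_U(\omega\mid Z_k=z)\,K_h\{z-X_k(s)\}\,\{\bar f_k(z)+\lambda\}^{-1/2}.$$
By Cauchy–Schwarz, the quantity in (b) is at most
$$\Big\|N^{-1}\sum_s(\xi_s-\mathrm E\xi_s)\Big\|_2\,(P_h\phi^2+2W\lambda)^{1/2}.$$
Up to powers of $W$, we have $\mathrm E\|\xi_s\|_2^2\le C/h$ and $\|\xi_s\|_2^2\le C/(h\lambda)$. The mean square of the first factor is thus
$$\prec N^{-1}\sum_{l\ge1}\min\{h^{-1},l^{-b}/(h\lambda)\}\le Cn^{-1}\lambda^{-1/b}\le C\lambda.$$
For (c), discard only $\{|Z_k|>W\}$. The two bounds become $Ch^{-2}$, by (A4) and truncation of $\Lambda$, and $C/(h^3\lambda)$. The mean square is then $\prec(Nh^2)^{-1}(h\lambda)^{-1/b}=\lambda/h$. □

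**Lemma 4.** *There is $\widehat\lambda\ge\lambda$ with $\widehat\lambda\prec\lambda$ such that, simultaneously for all $j,k$ and all $\Phi=\phi(Z_j)\phi'(Z_k)$ with $|\phi|,|\phi'|\le1$,*
$$|(\widehat P-P_h)\Phi|\le(\widehat\lambda P_h\Phi^2)^{1/2}+\widehat\lambda.\tag{A.5}$$
*In particular, $\widehat P\Phi\le2P_h\Phi+2\widehat\lambda$ if $\Phi\ge0$.*

**Proof.** It suffices to treat $j\ne k$. For $\theta,\theta'\in[0,2)$, put $z_i=h(2i+\theta)$ and $z'_l=h(2l+\theta')$. The array
$$\xi_s(i,l)=K\{(z_i-X_j(s))/h\}\,K\{(z'_l-X_k(s))/h\}$$
is bounded and has at most one non-zero element. Put $\Phi_s=\sum_{i,l}\xi_s(i,l)\phi(z_i)\phi'(z'_l)$ and $v=\sum_{i,l}\mathrm E\xi_s(i,l)\phi(z_i)^2\phi'(z'_l)^2$.

Integrating $N^{-1}\sum\Phi_s$ and $v$ over $(\theta,\theta')$ gives $\widehat P\Phi$ and $P_h\Phi^2$. By Cauchy–Schwarz, it is enough to prove the analogue of (A.5) for fixed offsets, with a random constant of mean $n^{o(1)}\lambda$ uniformly in the offsets.

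Discard grid points outside $[-W,W]$, at negligible expected cost. Round $\phi,\phi'$ towards zero to multiples of $1/n$, at cost $C/n$. At most $\exp(CWh^{-1}\log n)$ pairs remain.

Split $\mathcal S$ into $r^\nu$ residue classes modulo $r$, and order each class. Let $\mathrm E_s$ denote conditional expectation given the earlier observations in the class, and put $\Gamma_s=\|\mathrm E_s\xi_s-\mathrm E\xi_s\|_{\ell^1}$. Then $|\mathrm E_s\Phi_s-\mathrm E\Phi_s|\le\Gamma_s$ and $\mathrm E_s\Phi_s^2\le C(v+\Gamma_s)$.

Within each class, for $|t|\le c$, the variable
$$\exp\Big\{t\sum(\Phi_s-\mathrm E_s\Phi_s)-t^2\sum\mathrm E_s\Phi_s^2\Big\}$$
has mean at most one. Sum it over the remaining pairs and over $t=\pm c2^{-i}$, $0\le i\le\log_2n$. Add one and take the logarithm. Let $Q$ be $N^{-1}$ times the sum of these logarithms over the classes. Jensen's inequality gives $\mathrm EQ\le n^{o(1)}r^\nu/n$. Optimizing over $t$ yields
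$$\Big|N^{-1}\sum_s(\Phi_s-\mathrm E\Phi_s)\Big|\le C\Big\{(Qv)^{1/2}+Q+N^{-1}\sum_s\Gamma_s+n^{-1}\Big\}.$$

It remains to bound $\mathrm E\Gamma_s$. We use Khintchine's inequality, as in Bradley [1]. For $u\in\mathbb R^M$ and a vector $\mathbf e$ of independent signs, $\|u\|_{\ell^1}\le\sqrt{2M}\,\mathrm E|\langle\mathbf e,u\rangle|$. Hence any $\ell^1$-bounded, $\mathbb R^M$-valued function $\xi$ of the observation at $s$ satisfies
$$\mathrm E\|\mathrm E_s\xi-\mathrm E\xi\|_{\ell^1}\le C\sqrt M\,\alpha(r).$$
In Setting II this gives $\mathrm E\Gamma_s\le CWr^{-\nu b}/h$. Take $r^\nu\asymp N^{1/(b+1)}$.

In Setting I, $\Gamma_s\le C\|p_s-f_{jk}\|_1$, where $p_s$ is the conditional density of $(X_j(s),X_k(s))$ under $\mathrm E_s$. Average both densities over squares of side $w$. By Lemma 2 and Poincaré's inequality, the expected cost is $Cw$. Apply the preceding display to the indicators of the squares meeting $[-W,W]^2$. Up to a negligible term, $\mathrm E\Gamma_s\le Cw+CWr^{-\nu b}/w$. Take $w=r^{-\nu b/2}$ and $r^\nu\asymp n^{2/(b+2)}$. □

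### A.2. Proof of Theorem 1

We compare level sets, in the manner of the good-$\lambda$ inequalities of Burkholder and Gundy [3]. Lemma 1(b) plays the role of small-set expansion in sparse random graphs; compare [9].

Write $g=\sum_{k=0}^dg_k$, where $g_0$ is constant and $g_k(Z_k)$ has $P_h$-median zero for $k\ge1$. Put
$$F(T)=\sum_{k=0}^dP_h[g_k]_T^2,\qquad \mu(t)=\sum_{k=0}^dP_h(|g_k|>t),\qquad v=\sum_{k=0}^d[g_k]_T.$$
A variable with median zero has second moment at most twice its variance. Lemma 1(a) therefore gives $F(T)\le CP_hv^2$. Applying (A.5) to the terms of $v^2$, we obtain
$$F(T)\le C(\widehat Pv^2+\widehat\lambda T^2).$$

Let $t=T/(d+1)$, and suppose $\mu(t)\le\mu_0$. Since $\mu_0<1$, we have $|g_0|\le t$. If $v\ne g$, some $|g_j|$ exceeds $T$. In that case either $|g|>t$, so that $|v|\le C|g|$, or $|g_k|>t$ for a second index $k\ge1$. By (A.5) and Lemma 1(b),
$$\widehat Pv^2\le C\widehat Pg^2+CT^2\{\eta\mu(t)+\widehat\lambda\}.$$
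Now $T^2\mu(t)\le CF(T)$. Fixing $\eta$ small enough, we obtain
$$F(T)\le C(\widehat Pg^2+\widehat\lambda T^2)\tag{A.6}$$
for $T>T_0:=\inf[T:\mu\{T/(d+1)\}\le\mu_0]$, and at $T_0$ by continuity.

The definition of $T_0$ gives $F(T_0)\ge\mu_0T_0^2/(d+1)^2$. Once $\widehat\lambda$ is below a fixed constant, (A.6) forces $T_0^2\le C\widehat Pg^2$. Hence (A.6) also holds for $T<T_0$. Absorb $g_0$ into $g_1$, and use (A.5) to add the empirical marginals. □

### A.3. Proof of Theorem 2(i)

*Step 1: a preliminary rate.* Decompose $\delta=\sum\delta_k$ as in Theorem 1. Put $\rho^2=\widehat P\delta^2$, $T=\rho/\widehat\lambda^{1/2}$ and $v^T=\sum[\delta_k]_T$. By (3.1),
$$(\widehat P+P_h)[\delta_k]_T^2\le C\rho^2,\qquad \widehat P(\delta\ne v^T)\le C\widehat\lambda.$$
The normal equations give $\rho^2=\widehat P(Rv^T)+\widehat P\{R(\delta-v^T)\}$. The first term is $\prec\lambda^{1/2}\rho$, by Lemma 3(b) and $\|\mathrm E(R\mid Z_k)\|_2\le Ch^2\le C\lambda^{1/2}$. So is the second, by Cauchy–Schwarz and truncation of $R$ at $W$. Thus $\rho^2\prec\lambda$.

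From now on let $v_k=[\delta_k]_1$ and $v=\sum v_k$. By (3.1) with $T=1$ and Cauchy–Schwarz,
$$\widehat P\delta^2+(\widehat P+P_h)v_k^2+(\widehat P+P_h)(|\delta_k|>1)+\widehat P|\delta-v|\prec\lambda.\tag{A.7}$$

*Step 2: linearization.* Put $B=\sum B_k$. The normal equations, (A.5) and (A.7) give
$$\sup_{|\phi|\le1}\big|P_h\{\phi(Z_j)(v-B)\}-(\widehat P-P_h)\{\phi(Z_j)R\}\big|\prec\lambda.\tag{A.8}$$
Let $c_k=P_h(v_k-B_k)$ and $u_k=v_k-B_k-c_k$. Then $c_k=o_p(1)$. Taking $\phi=1$ shows that $|\sum c_k|\prec\lambda+N^{-1/2}$.

For $j\ne k$, put $G_{jk}(z)=P_h\{K_h(z-X_j)u_k\}$. The variables $\mathrm E\{K_h(z-X_j)\mid Z_k\}$ are tame uniformly in $z$, by (A4). Solve (A.2) with this function, centred, in position $k$ and zero in the other positions. The solution $g^z$ is non-random with tame components, and
$$G_{jk}(z)=\sum_lP_h\{g^z_l(v-B)\}.$$
Clip each $g_l^z$ at $W$ and use (A.8). Then $G_{jk}(z)=\sum_l(\widehat P-P_h)([g_l^z]_WR)$, up to an error $\prec\lambda$ that is uniform in $z$. By Lemma 3(a), for each fixed $x$,
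$$|G_{jk}(x)|+\int_{-W}^W|G_{jk}|\prec\lambda+N^{-1/2}.\tag{A.9}$$

The first term in (A.8) equals $\int\phi\{\bar f_j(u_j+\sum_kc_k)+\sum_{k\ne j}G_{jk}\}$. Since $(R-\varepsilon)/h$ is tame, Lemma 3(b) shows that the second term equals $\int\phi\widehat e_j$ up to an error $\prec h\lambda^{1/2}$. Therefore
$$\int_{-W}^W|\bar f_ju_j-\widehat e_j|\prec\lambda+N^{-1/2}+h\lambda^{1/2}\le Cn^{-1/2-c}.\tag{A.10}$$

*Step 3: centring.* We have $\widetilde m_j=m_j+\delta_j-t_j$ for some constant $t_j$. By (A.5), (A.7) and $P_h(m_j+v_j)=c_j$,
$$\sup_{|t|\le1}\big|\widehat P[m_j+\delta_j-t]_L-(c_j-t)\big|\prec L\lambda+N^{-1/2}.$$
Monotonicity in $t$ and (2.3) give $t_j=c_j+o_p(n^{-1/2})$. Hence
$$\widetilde m_j-m_j=\delta_j-c_j+o_p(n^{-1/2}),\tag{A.11}$$
with an error that does not depend on the argument.

On a bounded interval, $\delta_j=v_j$ outside a set of measure $o_p(1)$. Part (i) follows from (A.10), (A.11) and Lemmas 1(d) and 3(a). □

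### A.4. Proof of Theorem 2(iii)

Write $\widehat P_zF=\widehat P\{K_h(z-X_j)F\}$, and define $P_z$ from $P_h$ in the same way. Equation (2.2) becomes
$$\widehat f_j(z)\delta_j(z)=\widehat e_j(z)+\widehat P_z\omega_z-\sum_{k\ne j}\widehat P_z(\delta_k-B_k),\tag{A.12}$$
where $\omega_z=m_j(X_j)-m_j(z)+\sum_{k\ne j}(m_k-\bar m_k-\bar B_k)(X_k)$.

By the definition of $B$, $P_x\omega_x=\bar f_j(x)B_j(x)$. The variable $\omega_x/h$ is tame when restricted to the support of the kernel, so Lemma 3(a) gives $\operatorname{var}\widehat P_x\omega_x=o(1/n)$. In view of (A.11), both (ii) and (iii) reduce to
$$\sum_{k\ne j}\widehat P_x(\delta_k-B_k)=-c_j\widehat f_j(x)+o_p(n^{-1/2}).\tag{A.13}$$

In Setting II, Lemma 3(c), (A4) and (A.7) give, for $k\ne j$,
$$|(\widehat P_x-P_x)v_k|+\widehat P_x(|\delta_k|>1)\prec\lambda h^{-1/2}.$$
Put $F=\sum_{k\ne j}(\delta_k-v_k)$. Near $x$, the set $\{|\delta_j|>1\}$ has measure $\prec\lambda$, which is $o_p(h)$. So, with probability tending to one, every observation with $|X_j(s)-x|\le h$ has $|\delta_j(Z_j)|\le1$ with $U_j$-probability at least $1/2$.

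On that $U_j$-event, $F=\delta-v$. Moreover $F$ does not depend on $U_j$. Thus $\widehat P_xF^2\le Ch^{-1}\widehat P(\delta-v)^2\prec\lambda/h$, and Cauchy–Schwarz gives $\widehat P_x|F|\prec\lambda h^{-3/4}$.

Also $(\widehat P_x-P_x)B_k=o_p(n^{-1/2})$ by Lemma 3(a). The left side of (A.13) is therefore
$$\sum_{k\ne j}\{c_k\bar f_j(x)+G_{jk}(x)\}+o_p(n^{-1/2}).$$
Now use (A.9), the bounds on $c_j$ and $\sum c_k$, and $\widehat f_j(x)-\bar f_j(x)=O_p(n^{-1/2})$. □

### A.5. Proof of Theorem 2(ii)

Let $D$ denote the data, and put $I=[x-1,x+1]$. A *neighbour* of $D$ is obtained by replacing one covariate entry lying in $I$ by a point of $I$. This changes at most $d+1$ observations. We count $D$ as its own neighbour.

*Step 1: a stable version of the linear term.* Let $\widehat e_k^W$ be $\widehat e_k$ with $\varepsilon$ replaced by $[\varepsilon]_W$. The difference is negligible in $L^1(\mathrm dz)$. Let $\|\cdot\|_*$ be the norm dual to the supremum norm plus the $\frac12$-Hölder constant. Put $\tau=n^{-1/200}$, $E_k=\{|z|\le W:\bar f_k(z)\ge\tau\}$ and
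$$\ell_k^\circ=\big[1_{E_k}\widehat e_k^W/\bar f_k\big]_1,\qquad \ell_k=\frac{\ell_k^\circ}{\max(1,\ n^{0.49}\|\ell_k^\circ\|_1,\ n^{0.52}\|\ell_k^\circ\|_*)},$$
where norms refer to Lebesgue measure.

Changing or omitting boundedly many observations changes $\ell_k^\circ$ by at most $CW/(n\tau)$ uniformly, and by at most $CW/(N\tau)$ in $L^1$. Since $N\ge cn^{5/4}$, for large $N$
$$\text{such a change alters }\ell_k\text{ by at most }n^{-2/3}\text{ in supremum norm.}\tag{A.14}$$

By Lemma 3(a), $\int_{-W}^W(\widehat e_k^W)^2\prec1/n$. Thus $\|\ell_k^\circ\|_1\prec n^{-0.495}$, and the clipping costs $\prec1/(n\tau^2)$ in $L^1$. With $w_0=n^{-1/16}$, the first assertion of Lemma 3(a) gives
$$\|\ell_k^\circ\|_*\le w_0^{1/2}\|\ell_k^\circ\|_1+\|K_{w_0}*\ell_k^\circ\|_1\prec n^{-0.526}+(\tau w_0\sqrt N)^{-1}\prec n^{-0.526}.$$
So $\ell_k=\ell_k^\circ$ with probability tending to one.

Lemma 3(a) also gives $\int_{[-W,W]\setminus E_k}|\widehat e_k|\prec n^{-1/2}(\tau+h^c)^{1/2}$. With (A.10), this yields $P_h|u_k-\ell_k|\prec n^{-1/2-c}$. After clipping $B_k$ at one, at negligible cost, (A.5) transfers this bound to $\widehat P$. Hence, for some $\zeta=\zeta(b)\in(0,1/100)$,
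$$\lambda+P_h|u_k-\ell_k|+\widehat P\Big|\delta-B-\sum_k\ell_k\Big|\prec n^{-1/2-4\zeta}.\tag{A.15}$$

This bound holds uniformly over all neighbours, with $\delta$, $u_k$ and $\ell_k$ recomputed. Indeed, the data enter its proof only through (A.5), the functions $\widehat e_k\in L^1$ and $\ell_k$, and averages of
$$R,\quad R^2,\quad \varepsilon,\quad (R-\varepsilon)/h,\quad B_k$$
times functions bounded by $W$. By (A3) and Lemma 1(d), these variables are $O_p(N^{0.01})$ over all observations of all neighbours, after averaging their moduli over $\mathbf U$. Each average therefore changes by $O_p(N^{-0.9})=o_p(1/n)$. The change in $\ell_k$ is controlled by (A.14).

We next show that
$$\widehat P_x\ell_k=o_p(n^{-1/2}),\qquad k\ne j.\tag{A.16}$$
Expand the second moment as a sum over pairs $(s,t)$. Suppose the four entries $X_j(s),X_j(t),X_k(s),X_k(t)$ are distinct. Replace $\ell_k$ by its version omitting all observations that contain them, and condition on the remaining entries. By Lemma 2, the resulting term has mean at most $Cn^{-0.49}n^{-0.52}$ in modulus. By (A.14) and Lemma 2, the replacement costs at most $C(n^{-2/3-0.49}+n^{-4/3})$.

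There are $O(N)$ other pairs. Since $|\ell_k|\le1$, the same argument gives $\mathrm E[K_h\{x-X_j(s)\}^2\bar\ell_k\{X_k(s)\}^2]\le Ch^{-1}n^{-0.49}$. By Cauchy–Schwarz, these pairs contribute $O(n^{-1.49})$. The second moment is thus $O(n^{-1.01})$, which proves (A.16).

*Step 2: average leverage.* Regard $\mathbb R^N$ as the functions of $s$ alone in $L^2(N\widehat P)$. Let $\mathsf E$, $\Pi_k$ and $\Pi$ be the projections onto $\mathbb R^N$, functions of $Z_k$ and additive functions. The hat matrices are $H=\mathsf E\Pi\mathsf E$ and $H_k=\mathsf E\Pi_k\mathsf E$; compare Huang and Yu [11]. They satisfy
$$\bar g(s)^2\le H_{ss}\|g\|^2,\qquad \operatorname{tr}H_k=\sum_s\int\frac{K_h\{z-X_k(s)\}^2}{N\widehat f_k(z)}\,\mathrm dz\le\frac Ch\,|\{\widehat f_k>0\}|\prec\frac1h.$$

The eigenvectors of the $H_k$ with eigenvalue above $1/2$ span a space of dimension at most $2\sum_k\operatorname{tr}H_k$. For $y$ orthogonal to this space, write $y=(I-H_k)y_k$, with $y_k$ in the complementary spectral subspace of $H_k$. Then
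$$\langle y,g_k\rangle=\langle\Pi_ky_k,\ g_k-\mathsf Eg_k\rangle,\qquad \|\Pi_ky_k\|^2\le4y^\top H_ky.$$
By (A.1), $\sum_k\|g_k-\mathsf Eg_k\|^2\le\|g\|^2$. Hence $y^\top Hy\le4\sum_ky^\top H_ky$. It follows that, uniformly over neighbours,
$$N^{-1}\operatorname{tr}H\le6N^{-1}\sum_k\operatorname{tr}H_k\prec1/n.\tag{A.17}$$

*Step 3: moving one entry.* Take $A=1/\zeta$, so that $\log N\le n^\zeta$. Put
$$w=n^{-\zeta},\quad I_w=[x-w,x+w],\quad J_i=[x-2ih,x+2ih],\quad i_*=\lceil\log N\rceil,\quad J=J_{i_*+1}\subset I_w.$$
Fix $k$. Let $D^{s,y'}$ be the data with the entry $X_k(s)$ replaced by $y'$. For non-negative functions $\Phi_s$ of the data, define
$$\langle\Phi\rangle(y')=\frac1n\sum_{s:X_k(s)\in J}\Phi_s(D^{s,y'}).$$
We claim that
$$\frac1{2w}\int_{I_w}\langle\Phi\rangle(y')\,\mathrm dy'\prec n^{2\zeta}\sup_{D'}\frac1N\sum_s\Phi_s(D'),\tag{A.18}$$
where $D'$ ranges over the neighbours of $D$.

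Dividing $\Phi_s$ by $N^{-1}\sum_t\Phi_t$, we may assume that this average never exceeds one. Let $\pi$ be the conditional density of $X_k(s)$ given the $\sigma$-field $\mathcal G$ of all other entries. Put $\Omega_s=\{\max_{I_w}\pi\le2\min_{I_w}\pi\}$. Since $D^{s,y'}$ is $\mathcal G$-measurable,
$$\mathrm E\Big[1_{\Omega_s}1\{X_k(s)\in J\}\int_{I_w}\Phi_s(D^{s,y'})\,\mathrm dy'\Big]\le2|J|\,\mathrm E\int\Phi_s(D^{s,y'})\pi(y')\,\mathrm dy'=2|J|\,\mathrm E\Phi_s(D).$$
These terms contribute at most $|J|/(hw)\le Cn^{2\zeta}$ to the mean of the left side of (A.18).

Outside $\Omega_s$, Hölder's inequality applied to $(\pi^{1/q})'$ gives $\max_{I_w}\pi\le C_qw^{q-1}\mathrm E(|\psi|^q\mid\mathcal G)$. Therefore $\sum_sP\{X_k(s)\in J,\ \Omega_s^c\}\le C_qN|J|w^{q-1}\to0$ for large $q$. This proves (A.18).

Let $\mathcal C_s$ be the set of sampled observations containing the entry $X_k(s)$. Each observation belongs to at most $d+1$ such sets. Put $e_t=Y(t)-\mathrm E_U\widetilde m\{\mathbf X(t)+h\mathbf U\}$, and define the functions of the data
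$$H_s^*=\sum_{t\in\mathcal C_s}H_{tt},\qquad e_s^*=\sum_{t\in\mathcal C_s}|e_t|,\qquad \Theta_s=H_s^*+n^{-1/4}\sqrt{H_s^*}\,(1+e_s^*),$$
$$\Psi_s=\Big|\bar\delta(s)-\sum_l(\bar B_l+\bar\ell_l)\{X_l(s)\}\Big|.$$
They do not depend on which solution of (2.2) is chosen. By (A.17), (A.15) and $\sum e_t^2\le\sum Y(t)^2$, the sample averages of $H^*$, $\Theta$ and $\Psi$ are respectively $\prec n^{-1}$, $\prec n^{-3/4}$ and $\prec n^{-1/2-4\zeta}$, uniformly over neighbours.

*Step 4: a reference point.* The kernel is bounded below on some interval of length $3\kappa>0$. Call $y$ *populated* if, for every $k$, each subinterval of $[y-5h,y+5h]$ of length $\kappa h$ contains at least $cn$ of the $X_k(s)$. For small $c$, Lemma 3(a) shows that a given $y\in I$ fails this with probability $O(1/n)$. With probability tending to one, every point of $J$ is populated, since $J$ is covered by $O(\log N)$ windows.

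Near a populated point, $\widehat f_k$ is bounded below for $D$ and all its neighbours. In particular, the norms used below are finite.

If $y$ is populated and $|y_1-y|\le h$, then
$$\varsigma^2(g_k,y)+\{\bar g_k(y_1)-\bar g_k(y)\}^2\le\frac Cn\sum_{s:|X_k(s)-y|\le5h}\varsigma^2\{g_k,X_k(s)\}\le\frac Cn\|g\|^2.\tag{A.19}$$
To see this, take an interval $E\subset[y-3h,y+3h]$ of length $2\kappa h$. At least $cn$ observations have $K_h\{\cdot-X_k(s)\}\ge c/h$ on $E$. Each of them satisfies $\varsigma^2\{g_k,X_k(s)\}\ge ch^{-1}\inf_a\int_E(g_k-a)^2$. Chaining boundedly many half-overlapping intervals gives (A.19).

With probability tending to one, there is a populated $y'\in I_w$ such that, for every $k$,
$$\langle H^*\rangle(y')\le n^{-0.9},\qquad \langle\Theta\rangle(y')\le n^{-0.7},\qquad \langle\Psi\rangle(y')\le n^{-1/2-\zeta},\tag{A.20}$$
$$\varsigma(\delta_k,y')\le1,\qquad |\bar\delta_k(y')-c_k-\bar B_k(y')-\bar\ell_k(y')|\le n^{-1/2-\zeta}.\tag{A.21}$$
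In fact each requirement fails on only an $o_p(1)$ fraction of $I_w$. For (A.20), use (A.18) and Markov's inequality.

For (A.21), put $p(y)=P_U\{|\delta_k(y+hU)|>1\}$. If $p(y)<1/2$, a median of $\delta_k(y+hU)$ lies in $[-1,1]$. Then
$$|\bar\delta_k(y)-\bar v_k(y)|\le\sqrt{2p(y)}\,\varsigma(\delta_k,y)\le p(y)+\varsigma^2(\delta_k,y).$$
By (A.7) and the first inequality of (A.19), the right side has integral $\prec\lambda$ over the populated points of $I$. Also $\int_I|\bar u_k-\bar\ell_k|\prec n^{-1/2-4\zeta}$ by (A.15). Markov's inequality gives (A.21).

Fix such a $y'$. We claim that, for all $k$, all $y\in J$ and all additive $g$,
$$|\bar g_k(y)-\bar g_k(y')|+\varsigma(g_k,y)+\varsigma(g_k,y')\le Cn^{-1/4}\|g\|.\tag{A.22}$$
By (A.20), at least $cn$ sites have $X_k(s)\in J$ and $H_s^*(D^{s,y'})\le n^{-1/2}$. By (A.1), one of them has $\bar g(s)^2\le C\|g\|^2/n$.

Let $\|\cdot\|'$ be the norm for $D^{s,y'}$, and let $t'$ denote observation $t$ in those data. By (A.1) and (A.19),
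$$(\|g\|')^2\le C\|g\|^2+\sum_{t\in\mathcal C_s}\bar g(t')^2\le C\|g\|^2+n^{-1/2}(\|g\|')^2.$$
Hence $|\bar g(s')|\le Cn^{-1/4}\|g\|$. Since $\bar g(s)-\bar g(s')=\bar g_k\{X_k(s)\}-\bar g_k(y')$, the first term of (A.22) is bounded as claimed at $y=X_k(s)$. At most $C\log N$ applications of (A.19) complete the proof of (A.22).

*Step 5: comparing two fits.* Put $M_i=1+\max_k\sup_{J_i}|\delta_k|$. Suppose $y=X_k(s)$ lies within $h$ of $J_i$, where $i<i_*$. Let $\widetilde m'$ be a fit to $D'=D^{s,y'}$, and put $\Delta=\widetilde m'-\widetilde m$. The two sets of normal equations give
$$(\|\Delta\|')^2=\langle Y-\widetilde m,\Delta\rangle_{D'}-\langle Y-\widetilde m,\Delta\rangle_D.$$
Only observations in $\mathcal C_s$ contribute. Let $e_t^\dagger$ be the residual of $\widetilde m$ at $t'$. The contribution of $t$ is
$$(e_t^\dagger-e_t)\bar\Delta(t')+e_t\{\bar\Delta(t')-\bar\Delta(t)\}.$$
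If the changed entry is $X_l(t)$, there is also the difference between the $U$-covariances of $\widetilde m_l$ and $\Delta_l$ at $y$ and at $y'$.

By (A.21), the left side of (A.22) for $g=\widetilde m$ is at most $CM_{i+1}$, for every component. Thus
$$|e_t^\dagger-e_t|\le CM_{i+1},\qquad |e_t|\le e_s^*(D')+\|\Delta\|'+CM_{i+1}.$$
By (A.1) and (A.22), $\|\Delta\|\le\|\Delta\|'+Cn^{-1/4}\|\Delta\|$, so $\|\Delta\|\le2\|\Delta\|'$. Applying (A.22) to $\Delta$ and dividing by $\|\Delta\|'$, we obtain
$$\|\Delta\|'\le CM_{i+1}\sqrt{H_s^*(D')}+Cn^{-1/4}\{e_s^*(D')+M_{i+1}+\|\Delta\|'\}.$$
Consequently $|\bar\Delta(s')|\le\sqrt{H_s^*(D')}\,\|\Delta\|'\le CM_{i+1}\Theta_s(D')$.

With $\delta'=\widetilde m'-m$, we have
$$\sum_{l\ne k}\bar\delta_l\{X_l(s)\}+\bar\delta_k(y')=\bar\delta'(s')-\bar\Delta(s').$$
Together with (A.14) and (A.21), this gives
$$\Big|c_k+\sum_{l\ne k}(\bar\delta_l-\bar B_l-\bar\ell_l)\{X_l(s)\}\Big|\le\Psi_s(D')+CM_{i+1}\Theta_s(D')+Cn^{-1/2-\zeta}.\tag{A.23}$$

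*Step 6: iteration.* Insert (A.23) into (A.12), for each component and each $z\in J_i$. By (A.20) and the lower bound on $\widehat f_k$,
$$M_i\le Q_N+Cn^{-0.7}M_{i+1},\qquad i<i_*.$$
Here $Q_N$ does not depend on $i$. It is a constant plus sums $Cn^{-1}\sum_s1\{X_k(s)\in J\}\chi_s$, where $\chi_s$ is tame and does not involve the entry $X_k(s)$. Lemma 2 gives $\mathrm EQ_N=O(\log N)$.

For $X_k(s)\in J$, (A.1), (A.21) and (A.22) bound $|\sum_{l\ne k}\bar\delta_l\{X_l(s)\}|$ by $C(1+\|\delta\|)$. So (A.12) gives $M_{i_*}=O_p(\sqrt N)$. Iterating $i_*-1$ times yields $M_1=O_p(\log N)$.

Finally, average (A.23), with $k=j$ and $i=0$, against $K_h\{x-X_j(s)\}$. By (A.20), the averaged right side is $o_p(n^{-1/2})$. Together with (A.16), this proves (A.13). □

### A.6. The limit distribution

It remains to treat $\{\sqrt n\,\widehat e_j(x_j)\}_j$. We use Tikhomirov's differential equation method [18], ordering sites by distance as in [5, 8]. A linear combination with coefficients $\theta_j$ equals $S=n^{-1/2}\sum_t\xi_t$, where
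$$\xi_t=\sum_j\theta_j1\{t+i_j\in\mathcal S\}\,\varepsilon(t+i_j)\,K[\{x_j-V_{a_j}(t)\}/h].$$
At most $dN$ terms are not identically zero, and they are centred and tame. For $t\ne t'$ and fixed $q\geq1$, we have $\mathrm E|\xi_t\xi_{t'}|^q\le Ch^{2-\eta}$. Also $\mathrm E|\xi_t|^q\le n^{o(1)}h$, by Lemma 2 in Setting I and by Hölder's inequality in Setting II.

By (A4),
$$n^{-1}\sum_t\mathrm E\xi_t^2\to\sigma^2:=\sum_{j,k\text{ tied}}\theta_j\theta_k\rho_{jk}\sigma_{jk}(x_j)f_j(x_j)\int K^2.$$
Each $\xi_t^2$ is a sum of functions of at most two observations. So (A.4) gives $\operatorname{var}(n^{-1}\sum\xi_t^2)\to0$.

For given $t$, list the sites as $t_0=t,t_1,\dots$ by increasing distance, and put $S_l=n^{-1/2}\sum_{l'\ge l}\xi_{t_{l'}}$. Then
$$\mathrm E(\xi_te^{\mathrm iuS})=\sum_{l\ge0}\mathrm E\{\xi_t(e^{\mathrm iuS_l}-e^{\mathrm iuS_{l+1}})\}.$$
For bounded $u$ and $l\ge1$, the $l$th term has modulus at most $Cn^{-1/2}\min(h^{2-\eta},l^{-b+\eta})$. The term $l=0$ equals $\mathrm iun^{-1/2}\mathrm E(\xi_t^2e^{\mathrm iuS})+O(n^{-1}\mathrm E|\xi_t|^3)$.

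Sum over $t$ and use (A.4). The characteristic function $\varphi$ of $S$ then satisfies $\varphi'(u)=-\sigma^2u\varphi(u)+o(1)$, locally uniformly in $u$. Hence $\varphi(u)\to e^{-\sigma^2u^2/2}$, and the Cramér–Wold device completes the proof of Theorem 2. □

## References

[1] Bradley, R.C. (1983). Approximation theorems for strongly mixing random variables. *Michigan Math. J.* **30**.

[2] Breiman, L. and Friedman, J.H. (1985). Estimating optimal transformations for multiple regression and correlation. *J. Amer. Statist. Assoc.* **80**.

[3] Burkholder, D.L. and Gundy, R.F. (1970). Extrapolation and interpolation of quasi-linear operators on martingales. *Acta Math.* **124**.

[4] Chatla, S.B. (2022). Nonparametric inference for additive models estimated via simplified smooth backfitting. arXiv:2209.07079.

[5] Dedecker, J. (1998). A central limit theorem for stationary random fields. *Probab. Theory Related Fields* **110**.

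[6] Dehling, H. and Philipp, W. (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. *Ann. Probab.* **10**.

[7] Doukhan, P. (1994). *Mixing: Properties and Examples*. Springer.

[8] El Machkouri, M. (2010). Asymptotic normality of the Parzen–Rosenblatt density estimator for strongly mixing random fields. arXiv:1008.1342.

[9] Feige, U. and Ofek, E. (2005). Spectral techniques applied to sparse random graphs. *Random Structures Algorithms* **27**.

[10] Hiabu, M., Mammen, E. and Meyer, J.T. (2022). Local linear smoothing in additive models as data projection. arXiv:2201.10930.

[11] Huang, L.-S. and Yu, C.-H. (2019). Classical backfitting for smooth-backfitting additive models. *J. Comput. Graph. Statist.* **28**.

[12] Jochmans, K. and Weidner, M. (2019). Fixed-effect regressions on network data. *Econometrica* **87**.

[13] Kim, D. and Choi, C. (2026). Simultaneous inference for additive regression. arXiv:2610.41442.

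[14] Kurisu, D. (2020). Nonparametric regression for locally stationary random fields under stochastic sampling design. arXiv:2005.06371.

[15] Lu, Z., Lundervold, A., Tjøstheim, D. and Yao, Q. (2007). Exploring spatial nonlinearity using additive approximation. *Bernoulli* **13**. arXiv:0708.4132.

[16] Mammen, E., Linton, O. and Nielsen, J. (1999). The existence and asymptotic properties of a backfitting projection algorithm under weak conditions. *Ann. Statist.* **27**.

[17] Mammen, E., Marron, J.S., Turlach, B.A. and Wand, M.P. (2001). A general projection framework for constrained smoothing. *Statist. Sci.* **16**.

[18] Tikhomirov, A.N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25**.

[19] Vogt, M. (2012). Nonparametric regression for locally stationary time series. *Ann. Statist.* **40**.
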